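# Optimal simultaneous bounds on the false discovery proportion for heterogeneous and compound p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich and Ramdas (2020) bound the false discovery proportion (FDP) simultaneously along the path of sorted p-values, assuming that the null p-values are independent and that each is superuniform. We require superuniformity only on average over the nulls, which accommodates discrete, weighted and compound p-values. In this larger model we find the exact optimal constant at every level $\alpha\le0.075$. The original constant remains valid for $\alpha\le1/4$, and it fails for $\alpha$ near one. More generally, take any envelope that allows one false discovery and that a Poisson process crosses with probability at most $0.01$. We show that i.i.d. uniform p-values are exactly least favorable for it, at every sample size. The proofs rest on a martingale refinement of an Alexandrov–Fenchel inequality.

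## 1. Introduction

### 1.1. Simultaneous bounds and unequal nulls

Let $p_1,\dots,p_n$ be p-values and let $\mathcal H_0$ index the nulls. Write $V(\mathcal R)=|\mathcal R\cap\mathcal H_0|$ and $\mathrm{FDP}(\mathcal R)=V(\mathcal R)/|\mathcal R|$. A bound on $V$ that holds for many sets at once lets an analyst choose among them after seeing the data (Goeman and Solari, 2011). For the sorted path $\mathcal R_k=\{j:p_j\le p_{(k)}\}$, Theorem 1 of Katsevich and Ramdas (2020), henceforth KR, states that with probability at least $1-\alpha$,

$$
V(\mathcal R_k)\le\lfloor c_{\rm KR}(\alpha)(1+np_{(k)})\rfloor\ \text{ for all }k,\qquad
c_{\rm KR}(\alpha)=\frac{\log(1/\alpha)}{\log(1+\log(1/\alpha))}.\tag{1}
$$

It assumes that $\alpha\le0.31$ and that the null p-values are independent and individually superuniform.

The term $nt$, evaluated at $t=p_{(k)}$, bounds the expected number of null p-values below $t$. We ask whether any such bound can take its place. Thus we assume only that the null p-values are independent and that

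$$
\sum_{j\in\mathcal H_0}\Pr\{p_j\le t\}\le\Lambda(t)\quad\text{for all }t,\tag{2}
$$

where $\Lambda$ is nonrandom and nondecreasing. The case $\Lambda(t)=nt$ defines *compound p-values* (Armstrong, 2022; Barber and Samworth, 2025). The reduction to a uniform sample, which is the first step of KR's proof, is no longer available.

### 1.2. An optimal bound under the weaker assumption

We show that at small levels the passage to (2) costs nothing: the worst case is still that of many uniform p-values. This identifies the best constant in (1), and the same principle holds for envelopes of any shape.

Section 2 illustrates the result. Section 3 states the theorems and the main lemmas, Section 4 compares them with earlier work, and Section 5 says what remains open. Complete proofs are in the supplement.

## 2. An illustration

At $\alpha=0.05$, Theorem 1 below replaces the bound $2.16\,(1+np_{(k)})$ by $2.02\,(1+\Lambda(p_{(k)}))$. At $\alpha=0.01$ the constant drops from $2.67$ to $2.51$. The larger gain usually comes from the freedom in (2).

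* **Discrete tests.** If the null distribution functions $F_j$ are known, take $\Lambda=\sum_jF_j$. Near zero this can be far below $nt$.
* **Prior weights.** For fixed weights $w_j>0$ summing to $n$, one may sort $p_j/w_j$ and keep $\Lambda(t)=nt$.
* **Pooled permutation tests.** Barber and Samworth (2025) show that pooling permutation distributions across independent experiments gives p-values that are conditionally independent and compound. Our bound applies conditionally, and hence unconditionally.

## 3. Main results

### 3.1. FDP bounds for the sorted path

For $c>1$, consider the statement

$$
V(\mathcal R_k)\le\lfloor c\,(1+\Lambda(p_{(k)}))\rfloor\quad\text{for all }k.\tag{3}
$$

Define

$$
\Psi(c)=1-\Big(1-\frac1c\Big)\sum_{j=0}^{\lfloor c\rfloor}\frac{(j/c-1)^j}{j!}\,e^{1-j/c},\qquad
c^*(\alpha)=\min\{c>1:\Psi(c)\le\alpha\}.
$$

Here $\Psi(c)$ is the probability that a unit-rate Poisson process ever exceeds $c(1+t)$. The Poisson bound used by KR (Lundberg's inequality) gives $\Psi(c_{\rm KR}(\alpha))\le\alpha$, so $c^*(\alpha)\le c_{\rm KR}(\alpha)$.

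**Theorem 1.** *Let the null p-values be independent and satisfy (2).*

1. *For $\alpha\le0.075$, statement (3) with $c=c^*(\alpha)$ has probability at least $1-\alpha$. No smaller constant works for all $n$, even for uniform nulls and $\Lambda(t)=nt$.*
2. *For $\alpha\le1/4$, statement (3) with $c=c_{\rm KR}(\alpha)$ has probability at least $1-\alpha$.*
3. *For each $\alpha\in[0.99,1)$ there are independent compound p-values for which (1) has probability less than $1-\alpha$.*

Nothing is assumed about the non-null p-values.

### 3.2. FDP bounds for any boundary

A *boundary* is a sequence $0\le b_2\le b_3\le\cdots$ of real numbers. Note that it starts at index 2. For a collection $y$ of points in $[0,\infty]$, let $y[0,t]$ count those in $[0,t]$, and put

$$
S(y)=\sup_{k\ge2}\,\big(y[0,b_k]-k\big).
$$

We say that $y$ *crosses* if $S(y)\ge0$. For a unit-rate Poisson process $N$, write

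$$
\psi_j=\Pr\{S(N)\ge j\},\qquad T=\sum_{j\ge1}\psi_j .
$$

A *compound sample* consists of finitely many independent points $X_i\in[0,\infty]$ with $\sum_i\Pr\{X_i\le t\}\le t$ for all $t\ge0$. Under (2), the points $\Lambda(p_j)$, $j\in\mathcal H_0$, form a compound sample. To see this, apply (2) along the interval $\{s:\Lambda(s)\le t\}$ and take the supremum.

**Theorem 2.** *Suppose that $\psi_0\le0.01$, or that $\psi_{-1}+\psi_0+T\le0.29$. Let $X$ be a compound sample of size $m$. Let $\bar X$ consist of $m$ i.i.d. draws from the average of the laws of the $X_i$, and let $U$ consist of $m$ i.i.d. uniform points on $(0,m)$. Then*

$$
\Pr\{X\text{ crosses}\}\le\Pr\{\bar X\text{ crosses}\}\le\Pr\{U\text{ crosses}\}\le\psi_0 .\tag{4}
$$

*The third probability increases to $\psi_0$ as $m\to\infty$.*

Consequently, under (2), with probability at least $1-\psi_0$,

$$
V(\mathcal R_k)\le\inf\{v\ge1:\Lambda(p_{(k)})\le b_{v+1}\}\quad\text{for all }k.
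$$

For the boundary behind (3), the second hypothesis holds whenever $c\ge2$; see (6) below. This includes $c^*(0.05)$.

*Remark 1.* Neither the restriction to $k\ge2$ nor a restriction on the level can be dropped. If $k=1$ were allowed, a single uniform point would fall below $b_1\in(0,1)$ with probability $b_1>1-e^{-b_1}$. For the constant boundary $b_k=\beta>1$,

$$
\Pr\{U\text{ crosses}\}=\psi_0+\frac{\beta^2(\beta-1)e^{-\beta}}{2m}+O(m^{-2}).
$$

Letting $\beta\downarrow1$ shows that $0.01$ cannot be replaced by a number above $1-2/e$.

### 3.3. The idea of the proof

We want to show that replacing two of the laws by their average makes crossing more likely. This asks for the sign of a quadratic form. Define the continuous nondecreasing function

$$
\kappa(a)=\min\Big\{1,\ \frac{a}{2\log(1/a)}\Big\},\qquad\kappa(0)=0,\quad\kappa(1)=1.
$$

It equals $1$ for $a\ge0.704$.

**Lemma 1.** *Let the boundary be eventually constant, so that $E=\{0,b_2,b_3,\dots,\infty\}$ is finite. Let $Y=(Y_1,\dots,Y_r)$ and $Y_*$ be independent points of $E$, with $Y_*$ stochastically no larger than each $Y_i$. Put*

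$$
a=\Pr\{S(Y,Y_*)\le-2\},\qquad B(e,e')=\Pr\{S(Y,e,e')<0\}.
$$

*Extend $B$ bilinearly to signed measures on $E$, and write $o=\delta_\infty$. If $z(E)=0$, then*

$$
B(o,o)\,B(z,z)\le(1-\kappa(a))\,B(z,o)^2 .\tag{5}
$$

Without the factor $1-\kappa(a)$, this expresses log-concavity, which leaves the sign of $B(z,z)$ open. To obtain the factor, we reveal the $Y_i$ one at a time. The gap in the log-concavity inequality then dominates a weighted quadratic variation of a martingale that vanishes on a likely event. Such a martingale cannot have small variation.

Lemma 1 leads to the following comparison, from which the upper bounds in both theorems follow.

**Lemma 2.** *Fix any boundary.*

1. *If $\Pr\{S(X)\ge-1\}\le0.29$ for every compound sample $X$, then the conclusions of Theorem 2 hold.*
2. *Let $T<\infty$ and $\lambda\in[0,1]$. Suppose that $a=1-\psi_{-1}-(1-\lambda)T$ is positive and that $(1-a)(1-\kappa(a))\le\lambda$. Then every compound sample crosses with probability at most $\psi_0+\lambda T$.*

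## 4. Comparisons to earlier work

### 4.1. Comparing guarantees

Goeman, Hemerik and Solari (2021) improve (1) by closed testing. Meah, Blanchard and Roquain (2024) construct envelopes of other shapes. Both work with uniform or superuniform nulls. Our theorems apply to any subset of the nulls, so they also supply local tests for closed testing.

For unequal laws, Hoeffding (1956) proved that the i.i.d. case is extremal in the tails of a count at a single threshold. For the whole empirical process, van Zuijlen (1976) obtained linear bounds. Bretagnolle (1981) obtained a comparison for convex functions of the supremum, which costs a factor $e$ in tail bounds. Périer et al. (2026) build heterogeneous FDP envelopes from Bretagnolle's inequality and a variant of the Simes inequality. To our knowledge, neither (3) under (2) nor the lossless comparison (4) appears in the literature.

Barber and Samworth (2025) show that the worst-case level of the Simes test for independent compound p-values exceeds $\alpha$ by a term of order $\alpha^2$. The Simes boundary includes $k=1$. Theorem 2 shows that the excess disappears at small levels once that index is excluded.

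### 4.2. Comparing proof techniques

Pairwise averaging is Hoeffding's method, and inequality (9) below is a version of Bretagnolle's comparison. With $\kappa$ replaced by zero, (5) is the Alexandrov–Fenchel inequality for the polytopes of Pitman and Stanley (2002). That case also follows from Brändén and Huh (2020). Our induction is in the spirit of the Bochner method of Shenfeld and van Handel (2019).

The term $\kappa$ is the new ingredient. It is motivated by the Gaussian inequality of Ehrhard (1983) and by the stochastic control arguments of Boué and Dupuis (1998) and Borell (2000). Lemma 4 uses the capacity method of Gurvits (2009).

## 5. Conclusion

At the usual levels $0.05$ and $0.01$, the sorted FDP bound needs only independence and a bound on the expected null counts, and $c^*(\alpha)$ is its best constant.

The ranges of levels are not optimal. We do not know whether part 2 of Theorem 1 holds for $1/4<\alpha\le0.31$, a range that KR cover for superuniform nulls. The best universal threshold in Theorem 2 lies between $0.01$ and $1-2/e$. We conjecture that it equals $1-2/e$, but have not proved this.

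# Supplementary materials

## A. Proof of Theorem 1

Take $b_k=(k/c-1)_+$. If (3) fails at $k$, then $v=V(\mathcal R_k)$ satisfies $v\ge2$ and $\Lambda(p_{(k)})<b_v$. Hence the compound sample $(\Lambda(p_j))_{j\in\mathcal H_0}$ crosses.

Let $W=\sup_{t\ge0}(N[0,t]-ct)$ and $R(y)=\Pr\{W>y\}$. Then $\psi_j=R(c+j)$ for $j\ge-1$, and these probabilities decrease in $c$. We use the classical formulas for ruin with unit claims (Asmussen and Albrecher, 2010, Chapter IV): for $y\ge0$,

$$
1-R(y)=\Big(1-\frac1c\Big)\sum_{j=0}^{\lfloor y\rfloor}\frac{((j-y)/c)^j}{j!}e^{(y-j)/c},\qquad
R(y)=\frac1c\int_{y-1}^yR,\qquad\mathbb EW=\frac1{2(c-1)}.
$$

In particular $\psi_0=\Psi(c)$. For $1<c\le2$, summing the second formula gives $\sum_{j\ge-1}\psi_j=(2-c+\mathbb EW)/c$. With $u=1-1/c$, we obtain

$$
\psi_{-1}=1-ue^u,\qquad\psi_0=1-u(e-ue^u),\qquad\psi_{-1}+\psi_0+T=\frac1{2u}-\frac{3u}2.\tag{6}
$$

The table gives upper bounds computed from (6) at $c=c_{\rm KR}(\alpha)$. In each row, substitution shows that the listed $\lambda$ meets the condition in part 2 of Lemma 2.

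| $\alpha$ | $\psi_{-1}$ | $\psi_0$ | $T$ | $\lambda$ | $\psi_0+\lambda T$ |
|---|---|---|---|---|---|
| 0.250 | 0.4592 | 0.1887 | 0.1352 | 0.390 | 0.242 |
| 0.242 | 0.4495 | 0.1818 | 0.1273 | 0.370 | 0.230 |
| 0.230 | 0.4346 | 0.1716 | 0.1160 | 0.339 | 0.211 |
| 0.211 | 0.4098 | 0.1555 | 0.0994 | 0.295 | 0.185 |
| 0.185 | 0.3734 | 0.1338 | 0.0790 | 0.225 | 0.152 |
| 0.152 | 0.3218 | 0.1070 | 0.0568 | 0.125 | 0.115 |
| 0.115 | 0.2537 | 0.0780 | 0.0364 | 0 | 0.078 |

**Part 1.** By the last row and monotonicity, $\lambda=0$ is allowed for all $c\ge c_{\rm KR}(0.115)$. For such $c$, statement (3) fails with probability at most $\Psi(c)$. Since $\Psi(c_{\rm KR}(0.115))>0.077$, this range contains $c^*(\alpha)$ for every $\alpha\le0.075$.

For $n$ uniform nulls, failure of (3) coincides almost surely with crossing. By Poisson convergence of finitely many counts, its probability has lower limit at least $\Psi(c)$ as $n\to\infty$. This exceeds $\alpha$ when $c<c^*(\alpha)$.

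**Part 2.** For $\alpha\le0.115$, the failure probability is at most $\Psi(c_{\rm KR}(\alpha))\le\alpha$. Otherwise $\alpha\in(\alpha',\alpha'']$ for consecutive levels in the table. Since $c_{\rm KR}(\alpha)\ge c_{\rm KR}(\alpha'')$, the row for $\alpha''$ bounds the failure probability by $\alpha'<\alpha$.

**Part 3.** Put $L=\log(1/\alpha)\le0.0101$ and $c=c_{\rm KR}(\alpha)$, so that $u=1-1/c\le L/2$. Take an even $n\ge1/u$ and let all hypotheses be null. Let $np_{2j-1}$ and $np_{2j}$ be uniform on $(2j-2,2j)$, all independent. Then (2) holds with $\Lambda(t)=nt$.

The bound fails at $\mathcal R_{2j}$ if both points of the $j$th pair lie below $2j/c-1$. These events are independent and have probabilities $(1-2ju)_+^2/4$. By comparison with an integral, their sum is at least $(1-2u)^3/(24u)\ge0.08/L$. Since $y=0.08/L\ge7.9$ satisfies $ye^{-y}\le0.003$, the coverage is at most $e^{-y}\le0.04L<1-\alpha$. ∎

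## B. Proofs of Lemmas 1 and 2 and Theorem 2

For a finite collection $y$, let $\tau_j=\tau_j(y)$ be the largest $b_k$ with $y[0,b_k]-k\ge j$, or $-1$ if there is none. Then $\tau_j\le\tau_{j-1}$. Two identities follow from the definition of $S$. If $S(y)\le j$, then

$$
\mathbf 1\{S(y,e,e')\le j\}=\mathbf 1\{e,e'>\tau_j\}-\mathbf 1\{e,e'\in(\tau_j,\tau_{j-1}]\}.\tag{7}
$$

For any $y$, with $s=\max(S(y),j)$,

$$
\max(S(y,e,e'),j)=s+\mathbf 1\{e\le\tau_s\}+\mathbf 1\{e'\le\tau_s\}+\mathbf 1\{e,e'\in(\tau_s,\tau_{s-1}]\}.\tag{8}
$$

### Proof of Lemma 1

Let $F_i$ and $F_*$ be the laws of $Y_i$ and $Y_*$. Both sides of (5) are continuous in the $F_i$, and moving mass to $\infty$ preserves the hypothesis. So assume $F_i\{\infty\}>0$ for all $i$. Also assume $G=B(o,o)>0$, since otherwise $B=0$. Let $\mathcal F_i=\sigma(Y_1,\dots,Y_i)$ and $B_i(e,e')=\Pr\{S(Y,e,e')<0\mid\mathcal F_i\}$.

**Step 1: adapted signed measures $z_i$ with $B_i(z_i,o)=0$.** Start from $z_0=z-G^{-1}B(z,o)\,o$. Given $z_{i-1}$, write $w=z_{i-1}$ and $F=F_i$. Let $Q(e,e',e'')$ be the probability, given $\mathcal F_{i-1}$, that $Y$ does not cross when $Y_i$ is replaced by the three points $e,e',e''$. This function is symmetric and nondecreasing in each argument. Extending it trilinearly, we have $B_{i-1}=Q(F,\cdot,\cdot)$ and $B_i=Q(Y_i,\cdot,\cdot)$.

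Choose a function $\varphi$ on the support of $F$ such that, for each $e$ in that support,

$$
\sum_{e'}F\{e'\}\,Q(e,e',o)\,(\varphi(e)-\varphi(e'))=Q(e,w,o).
$$

Such a function exists. If $Q(e,o,o)=0$, then $Q(e,\cdot,\cdot)=0$ and $e$ drops out of the system. Every remaining $e$ is joined to $\infty$ by a positive weight. After multiplication by $F\{e\}$, the left side is therefore the Laplacian of a connected weighted graph. The right sides then sum to $B_{i-1}(w,o)=0$, which is the condition for solvability.

Set $z_i=w+\varphi F-\varphi(Y_i)F$. Then $B_i(z_i,o)=0$.

**Step 2: an energy identity.** Averaging over $Y_i$ and using symmetry,

$$
\begin{aligned}
\mathbb E[B_i(z_i,z_i)\mid\mathcal F_{i-1}]
&=Q(F,w+\varphi F,w+\varphi F)-2Q(\varphi F,F,w+\varphi F)+Q(\varphi^2F,F,F)\\
&=B_{i-1}(w,w)+\mathcal E_i,
\end{aligned}
$$

where

$$
\mathcal E_i=Q(\varphi^2F,F,F)-Q(\varphi F,\varphi F,F)
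=\sum_{e<e'}F\{e\}F\{e'\}\,Q(e,e',F)\,(\varphi(e)-\varphi(e'))^2 .
$$

By (7) with $j=-1$, we have $B_r(z_r,z_r)\le B_r(z_r,o)^2=0$. Hence $\mathcal E=\mathbb E\sum_i\mathcal E_i$ satisfies

$$
B(z,z)-B(z,o)^2/G=B(z_0,z_0)\le-\mathcal E .
$$

**Step 3: a lower bound on the energy.** The total mass $M_i=z_i(E)$ has increments $\int\varphi\,dF-\varphi(Y_i)$. It is thus a martingale, with $M_0=-B(z,o)/G$. A second martingale is

$$
A_i=\Pr\{S(Y,Y_*)\le-2\mid\mathcal F_i\}=B_i(\delta_0,F_*),\qquad A_0=a.
$$

If $A_r>0$, then $S(Y)\le-2$, so $M_r=B_r(z_r,o)=0$. Therefore $M_rA_r=0$.

At step $i$, write $A(e)=Q(e,\delta_0,F_*)$, so that $A_i=A(Y_i)$. Expanding $\mathbb E[M_rA_r]=0$ into conditional covariances gives

$$
M_0a=\mathbb E\sum_i\sum_{e<e'}F\{e\}F\{e'\}\,(\varphi(e)-\varphi(e'))\,(A(e)-A(e')),
$$

where $F$, $\varphi$ and $A(\cdot)$ depend on $i$. Monotonicity of $Q$ and the hypothesis on $Y_*$ give $A(e)\le A(e')\le Q(e,e',F)$ for $e<e'$. Apply Cauchy–Schwarz, with $0/0=0$, and then Lemma 3 conditionally on $\mathcal F_{i-1}$:

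$$
\begin{aligned}
M_0^2a^2&\le\mathcal E\cdot\mathbb E\sum_i\sum_{e<e'}F\{e\}F\{e'\}\frac{(A(e')-A(e))^2}{A(e')}\\
&\le2\mathcal E\sum_i\mathbb E[A_i\log A_i-A_{i-1}\log A_{i-1}]\ \le\ 2\mathcal E\,a\log(1/a).
\end{aligned}
$$

Thus $\mathcal E\ge\kappa(a)M_0^2\ge\kappa(a)B(z,o)^2/G$. Together with Step 2, this proves (5). ∎

### Proof of Lemma 2

**Reductions.** Fix a compound sample $X$ of size $m$. Replacing $b_k$ by $b_{\min(k,m+1)}$ does not change the events $\{S\ge j\}$, $j\ge-1$, for samples of size $m$. It can only lower $S$ for other collections. So we may use this eventually constant boundary and keep the original $\psi_j$ as upper bounds. Round each point up to the nearest element of $E$, which leaves $S$ unchanged.

For $m'\ge m$, pad $X$ with points at $\infty$. Let $\mathcal C_{m'}$ be the compact set of $m'$-tuples of laws on $E$ having the same sum as the padded sample. Each member defines a compound sample, and exactly one member, $\bar X^{(m')}$, is i.i.d.

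We consider functionals $\Phi=\mathbb Ef(S)$ with $f$ nondecreasing and of at most linear growth. As $m'\to\infty$, the counts of $\bar X^{(m')}$ at the finite points of $E$ converge to independent Poisson counts, with bounded second moments. The limiting cumulative counts are stochastically dominated by those of $N$. Hence $\lim\Phi(\bar X^{(m')})\le\mathbb Ef(S(N))$.

Call a member of $\mathcal C_{m'}$ *extremal* if it maximizes $\Phi$ and, among maximizers, minimizes $\sum_i\sum_{e\in E}F_i[0,e]^2$. If averaging two laws of an extremal member does not decrease $\Phi$, those laws must be equal. Averaging $F$ and $F'$ changes $\Phi$ by

$$
\tfrac14\,\mathbb E\sum_{e,e'}f(S(Y,e,e'))\,z\{e\}z\{e'\},\qquad z=F-F',
$$

where $Y$ denotes the other points.

**A convex comparison.** For $f(s)=\max(s,j)$, identity (8) shows that this change is an expected square. So the extremal member is i.i.d. Taking $j=-2$ and $m'\to\infty$ gives, for every compound sample,

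$$
\Pr\{S\ge-1\}+\Pr\{S\ge0\}+\mathbb ES_+\le\psi_{-1}+\psi_0+T.\tag{9}
$$

For $j=0$, identity (8) also shows that averaging raises $\mathbb ES_+$ by at least $H/4$, where

$$
H=\mathbb E\big[z[0,\tau_{-1}(Y)]^2;\ S(Y)=-1\big].
$$

**Sorting.** Let $g$ and $g'$ be the survival functions of two of the points. Given the others, the expectation of (7) is

$$
g(\tau_j)g'(\tau_{j-1})+g(\tau_{j-1})g'(\tau_j)-g(\tau_{j-1})g'(\tau_{j-1}).
$$

Replace $g,g'$ by their pointwise minimum and maximum. The last term is unchanged, and the sum of the first two cannot increase, by the rearrangement inequality. Thus $S$ becomes stochastically no smaller. The sum of the laws and the tie-breaking sum of squares are unchanged. After finitely many such exchanges, we obtain an extremal member with $F_1[0,e]\ge\cdots\ge F_{m'}[0,e]$ for all $e$.

**Averaging the two extreme laws.** Let $\Phi=\Pr\{S\ge0\}+\lambda\mathbb ES_+$, and take a sorted extremal member. Suppose that it satisfies

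$$
\Pr\{S\le-2\}\ge a>0,\qquad\text{where }(1-a)(1-\kappa(a))\le\lambda.\tag{10}
$$

Let $Y$ consist of its points other than the first and last, let $Y_*$ be its first point, and put $z=F_1-F_{m'}$. Removing points cannot raise $S$. Hence both $\Pr\{S(Y,Y_*)\le-2\}$ and $\Pr\{S(Y)\le-2\}$ are at least $a$.

By (7), $B(z,o)=-\mathbb E[z[0,\tau_{-1}(Y)];\,S(Y)=-1]$. Lemma 1 and Cauchy–Schwarz now give

$$
B(z,z)\le(1-\kappa(a))\,\frac{\Pr\{S(Y)=-1\}}{\Pr\{S(Y)\le-1\}}\,H\le(1-\kappa(a))(1-a)H\le\lambda H.
$$

Averaging $F_1$ and $F_{m'}$ therefore changes $\Phi$ by at least $(\lambda H-B(z,z))/4\ge0$. It follows that $F_1=F_{m'}$, so the member is i.i.d.

**Part 1.** Condition (10) holds with $a=0.71$ and $\lambda=0$. Taking $m'=m$ gives the first inequality of (4), and the second is stochastic domination. Letting $m'\to\infty$ bounds the crossing probability of every compound sample, including $U$, by $\psi_0$. Padding $U$ with one point at $\infty$ and applying (4) gives monotonicity in $m$. Poisson convergence gives the limit.

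**Part 2.** Suppose that $X$ crosses with probability above $\psi_0+\lambda T$. Every maximizer then has $\Phi\ge\Phi(X)>\psi_0+\lambda T$. By (9) and $\lambda\le1$, it also has $\Pr\{S\ge-1\}\le\psi_{-1}+(1-\lambda)T$. So (10) holds, and $\Phi(\bar X^{(m')})\ge\Phi(X)$ for all $m'$. Letting $m'\to\infty$ gives a contradiction. ∎

### Proof of Theorem 2

We verify the hypothesis in part 1 of Lemma 2. Under the second assumption of the theorem, it follows from (9). So let $\psi_0\le0.01$, and fix a compound sample. As above, we may take the boundary $b$ to be eventually constant.

For any boundary $d$ with $\limsup d_k/k<1$, consider the last $k$ with $N[0,d_k]\ge k+j$. Equality holds at this index. Hence

$$
\psi_j(d)=\sum_{k\ge2}\Pr\{N[0,d_k]=k+j\}\,w_k,\tag{11}
$$

where $w_k=\Pr\{N(d_k,d_l]<l-k\text{ for all }l>k\}$ does not depend on $j$. Poisson probabilities satisfy $\pi_{k-1}^2\le2\pi_k\pi_{k-2}$ for $k\ge2$. Cauchy–Schwarz therefore gives $\psi_{-1}(d)^2\le2\psi_0(d)\psi_{-2}(d)\le2\psi_0(d)$.

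Let $k_0$ be the first index with $b_k>2k/3$. We treat the indices before and from $k_0$ separately. Either group may be empty.

**Indices $k<k_0$.** Take $d_k=b_{\min(k,k_0-1)}$. Since $d_k\le2k/3$, formula (11) gives $\psi_j(d)\le(2/3)^j\psi_0(d)$ for $j\ge0$. By (9), these indices produce $S\ge-1$ with probability at most $\sqrt{0.02}+0.03<0.172$.

**Indices $k\ge k_0$.** Take $d_k=\max(b_k,2k/3)$ for $k\ge k_0$, and $d_k=0$ otherwise. Condition on $N$ crossing $d$ for the last time at index $K$. If $d_K=b_K$, then $N$ crosses $b$. Otherwise $N$ has $K$ i.i.d. uniform points in $[0,2K/3]$, so $N[0,2k_0/3]$ is binomial with mean $k_0$. An integer mean of a binomial law is a median (Kaas and Buhrman, 1980). So $N$ crosses $b$ with conditional probability at least $1/2$.

Thus $\psi_0(d)\le0.02$, and (11) gives $\psi_{-1}(d)\le\frac32\psi_0(d)\le0.03$. Apply Lemma 4 to the smaller boundary $b_k\mathbf 1\{k\ge k_0\}$. These indices produce $S\ge-1$ with probability at most $0.091$.

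The two bounds sum to less than $0.29$. ∎

## C. Supporting lemmas

**Lemma 3.** *If $A,A'$ are i.i.d., bounded and nonnegative, then*

$$
\mathbb E\frac{(A-A')^2}{\max(A,A')}\le4\big(\mathbb E[A\log A]-\mathbb EA\log\mathbb EA\big).
$$

*Proof.* By homogeneity, assume $\mathbb EA=1$. Put $h(u)=2(u\log u-u+1)$. Let $g(u)=u-1$ for $u\le1$ and $g(u)=2(\sqrt u-1)$ for $u\ge1$. Comparing second derivatives gives $h\ge g^2$ on $[1,\infty)$. The Taylor series at $1$ gives $h(u)\ge g(u)^2+(1-u)^3/3$ on $[0,1]$. We claim that, for $0\le u\le v$,

$$
(v-u)^2/v\le h(u)+h(v)-2g(u)g(v).
$$

If $v\ge1$, then $g'\ge v^{-1/2}$ on $[u,v]$, so the left side is at most $(g(v)-g(u))^2$. If $0<v<1$, it exceeds that square by $(v-u)(1-v)(1-u/v)\le(1-u)^3/4$. The case $v=0$ is trivial. This proves the claim. Taking expectations and discarding $-2(\mathbb Eg(A))^2$ proves the lemma. ∎

**Lemma 4.** *For an eventually constant boundary with $\psi_{-1}\le0.03$, every compound sample $X$ satisfies $\Pr\{S(X)\ge-1\}\le0.091$.*

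*Proof.* Round points up to $E$, and let $D=\{S\le-2\}$. Fix a collection of independent points and a law $F$. Let $q_l$ be the probability of $D$ after $l$ independent draws from $F$ are added. Apply Lemma 1 to this enlarged collection with one more point at $0$, taking $Y_*=0$ and $z=F-o$. This gives $q_lq_{l+2}\le q_{l+1}^2$. By a binomial limit, the same holds when the fixed collection includes independent Poisson processes.

If $q_1>0$, then $x=q_0/q_1\ge1$ satisfies $q_l\le q_1x^{1-l}$ for all $l$. Hence

$$
q_1\ge\inf_{x\ge1}\ \frac{e^{x-1}}x\sum_{l\ge0}\frac{e^{-x}x^l}{l!}\,q_l .
$$

If $q_1=0$, this holds on letting $x\to\infty$.

Under $\Pr_x$, replace each $X_i$ by $N_i$ independent copies, where the $N_i$ are independent and Poisson with means $x_i$. Applying the last display to each point in turn gives $\Pr\{X\in D\}\ge\inf_{x_i\ge1}J(x)$, where

$$
J(x)=\Pr\nolimits_x(D)\prod_i\frac{e^{x_i-1}}{x_i}=\mathbb E_{\mathbf 1}\Big[\prod_ix_i^{N_i-1};\,D\Big].
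$$

The function $J$ is convex in $(\log x_i)_i$, and $J(\mathbf 1)=1-\varepsilon$ with $\varepsilon\le\psi_{-1}\le0.03$.

Let $\rho=\|x-\mathbf 1\|_2\le1$. The likelihood ratio $d\Pr_x/d\Pr_{\mathbf 1}$ has variance $e^{\rho^2}-1\le(e-1)\rho^2$. By Cauchy–Schwarz,

$$
\Pr\nolimits_x(D)\ge1-\varepsilon-\rho\sqrt{(e-1)\varepsilon(1-\varepsilon)}\ge(1-\varepsilon)(1-\rho/4).
$$

Since $e^t/(1+t)\ge1+t^2/3$ on $[0,1]$, we get

$$
J(x)\ge(1-\varepsilon)(1-\rho/4)(1+\rho^2/3)\ge(1-\varepsilon)\big(1-\rho(1-\rho)/4\big).
$$

This is at least $\frac{15}{16}(1-\varepsilon)$ for $\rho\le1$, and at least $J(\mathbf 1)$ for $\rho=1$. Convexity along rays in the variables $\log x_i$ then gives $J(x)\ge J(\mathbf 1)$ for $\rho>1$. Hence $\Pr\{X\in D\}\ge\frac{15}{16}\cdot0.97>0.909$. ∎
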